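\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\sub}{\subseteq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Algebraically grid-like graphs have large grid minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a graph contains a geodesic cycle which is an $\mathbb F_2$-sum of cycles of length at most~$r$. Wei\ss{}auer showed that if this cycle has length at least $2rk$, then the graph has tree-width at least~$k$.

We prove that any length greater than $r(k-1)$ suffices, and that this threshold is exact for every $k\ge4$. We also prove that length $crg^3$, for an absolute constant~$c$, forces the $(g\times g)$-grid as a minor. Passing through tree-width and the best known bound in the Grid Minor Theorem requires length $rg^6$, up to a polylogarithmic factor.
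\end{abstract}

\section{Introduction}

The boundary cycle of a large square grid has two properties: it is a sum of short cycles, and the grid offers no substantial shortcut between its vertices. Neither property alone says much about a graph, since the rim of a wheel has the first and a bare cycle has the second. Wei\ss{}auer~\cite{W} discovered that together they force large tree-width. We determine how much tree-width they force, and we show that they produce grid minors much more efficiently than tree-width alone is known to do.

All graphs are finite. A \emph{length-function} $\ell$ assigns a positive real number to each edge of a graph~$G$. The length of a subgraph is the total length of its edges, and $d(x,y)$ denotes the least length of an $x$--$y$ path in~$G$. A cycle $C$ is \emph{geodesic} if any two of its vertices $x,y$ are joined within $C$ by a path of length $d(x,y)$. For a set $\D$ of cycles, we write $C=\bigoplus\D$ if the edges of $C$ are exactly those lying in an odd number of members of~$\D$.

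Our first result needs no uniform bound on the lengths of the summands.

\begin{theorem}\label{tw}
Let $G$ be a graph of tree-width at most $k$ with a length-function~$\ell$, and let $C=\bigoplus\D$ be a geodesic cycle in~$G$. Then some set of at most $k$ cycles from $\D$ has total length at least~$\ell(C)$.
\end{theorem}

In particular, if all cycles in $\D$ have length at most~$r$, then
\[
\operatorname{tw}(G)\ \ge\ \ell(C)/r .
\]
So $\ell(C)>r(k-1)$ forces tree-width at least~$k$. For no $k\ge4$ can the factor $k-1$ be replaced by a smaller real number; see Proposition~\ref{sharp}. Our second result recovers an actual grid.

\begin{theorem}\label{grid}
There is a constant $c$ with the following property. Let $g$ be a positive integer, $r>0$, and $G$ a graph with a length-function~$\ell$. If $G$ has a geodesic cycle $C$ with $\ell(C)\ge crg^3$ that is an $\mathbb F_2$-sum of cycles of length at most~$r$, then the $(g\times g)$-grid is a minor of~$G$.
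\end{theorem}

Both theorems build on the following result.

\begin{theorem}[{\cite[Theorem~1]{W}}]\label{old}
If a graph with a rational length-function has a geodesic cycle of length at least $2rk$ that is an $\mathbb F_2$-sum of cycles of length at most~$r$, then its tree-width is at least~$k$.
\end{theorem}

For unit lengths, Hamann and Wei\ss{}auer~\cite[Corollary~3]{HW} had obtained the threshold $rk$ under the stronger assumption that the short cycles generate the entire cycle space. As observed in~\cite{W}, Theorem~\ref{old} does not contain that result. Theorem~\ref{tw} contains both. Its proof refines the parity argument of~\cite{HW,W}. We group the vertices of a separator according to the cycles joining them, much as Coudert, Ducoffe and Nisse~\cite{CDN} did to bound the diameter of minimal separators when short cycles generate the cycle space.

Theorem~\ref{old} also yields grids, by the Grid Minor Theorem~\cite{GMV}. Up to polylogarithmic factors, Chuzhoy and Tan~\cite{CT} showed that tree-width $g^9$ forces a $(g\times g)$-grid minor, and a recent preprint of Hajiaghayi~\cite{H} lowers this to~$g^6$. To our knowledge, six was therefore the best exponent available in Theorem~\ref{grid}.

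Our proof of Theorem~\ref{grid} uses the path-of-sets systems of Chekuri and Chuzhoy~\cite{CC}. It assembles a grid recursively from smaller grids, using systems of different widths at different levels, an idea that appears in work of Chuzhoy~\cite[Section~6]{Ch}. The new point is that $C$ supplies such systems very cheaply. A system occupies a stretch of $C$ proportional to the product of its width and its length, and we may prescribe where that stretch lies.

\section{Proof of Theorem~\ref{tw}}

We deduce Theorem~\ref{tw} from a statement about separators.

\begin{theorem}\label{sep}
Let $k\ge1$ and let $C=\bigoplus\D$ be a geodesic cycle in~$G$. Suppose that every set of at most $k$ cycles from $\D$ has total length less than~$\ell(C)$. Then for every $Y\sub V(G)$ with $|Y|\le k+1$ there is a component $Q$ of $G-Y$ such that the edges of $C$ with an end in $Q$ have total length greater than $\ell(C)/2$.
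\end{theorem}

\begin{proof}[Proof of Theorem~\ref{tw}, assuming Theorem~\ref{sep}]
Suppose the conclusion fails. Take a tree-decomposition $(T,(Y_t)_{t\in T})$ of width at most~$k$, and let $Q_t$ be the component of $G-Y_t$ given by Theorem~\ref{sep}. The nodes whose bags meet $Q_t$ form a non-empty subtree of $T-t$. Let $t$ point to its neighbour in the direction of this subtree. As $T$ is finite, some two adjacent nodes $t,t'$ point to each other. No bag meets both $Q_t$ and~$Q_{t'}$, so no edge is incident with both. But each of them is incident with more than half of the length of~$C$, a contradiction.
\end{proof}

Theorem~\ref{sep} rests on an algebraic lemma and a metric one. Given $Y\sub V(G)$, join two vertices of $Y$ whenever some cycle in $\D$ contains both. The vertex sets of the components of this auxiliary graph are the \emph{$\D$-components} of~$Y$. Each cycle in $\D$ meets at most one of them. A \emph{$Y$-bridge} is either a single edge with both ends in~$Y$, or the set of all edges with an end in a given component of $G-Y$. Every edge lies in exactly one $Y$-bridge. An \emph{arc} is a possibly empty path in~$C$.

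\begin{lemma}\label{parity}
Let $C=\bigoplus\D$ be a cycle in $G$ and let $Y\sub V(G)$. For every $\D$-component $X$ of~$Y$, let $J_X$ be an arc containing $X\cap V(C)$. Then all edges of $C$ that lie on none of the arcs $J_X$ belong to the same $Y$-bridge.
\end{lemma}

\begin{proof}
Let $e,e'$ be two such edges, and let $F$ be the $Y$-bridge containing~$e$. For a cycle~$D$, let $\partial D$ be the set of vertices incident with exactly one edge of $E(D)\cap F$. This is a subset of $Y\cap V(D)$ of even size. If $D\in\D$, it lies within a single $\D$-component. Since $\partial C$ is the symmetric difference of the sets $\partial D$ with $D\in\D$, it meets every $\D$-component in an even number of vertices.

Each arc $J_X$ lies in one of the two paths forming $C-e-e'$. Hence each of these paths contains an even number of vertices of~$\partial C$. Walking along $C$ from $e$ to~$e'$, we therefore switch between $F$ and its complement an even number of times. So $e'\in F$.
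\end{proof}

Note that the arcs are allowed to overlap. If $C$ is geodesic, they can be chosen short.

\begin{lemma}\label{hull}
Let $C$ be geodesic and let $X$ be a $\D$-component of some vertex set. There is a set $\D_X\sub\D$ of at most $|X|-1$ cycles, each meeting~$X$, with the following property: if their total length $\lambda$ is less than~$\ell(C)$, then $X\cap V(C)$ lies on an arc of length at most~$\lambda/2$.
\end{lemma}

\begin{proof}
Take a spanning tree of the auxiliary graph on~$X$. Form $\D_X$ by choosing, for each edge of this tree, a cycle in $\D$ through its two ends. Suppose that $\lambda<\ell(C)$. We may assume that $|X\cap V(C)|\ge2$. The union of the cycles in~$\D_X$, with edges counted with multiplicity, has an Euler tour. This is a closed walk of length $\lambda$ through all of~$X$. Hence all $x,y,z\in X$ satisfy
\[
d(x,y)\le\lambda/2\qquad\text{and}\qquad d(x,y)+d(y,z)+d(z,x)\le\lambda<\ell(C).
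\]

Choose $x,y\in X\cap V(C)$ at maximum distance, and let $J$ be an $x$--$y$ arc of length $d(x,y)$. Suppose that some $z\in X\cap V(C)$ lies outside~$J$. The vertices $x,y,z$ divide $C$ into three arcs. By the second inequality, one of them is longer than $\ell(C)/2$, say the one between $z$ and~$x$. Then $d(x,z)=d(x,y)+d(y,z)$, contrary to the choice of $x$ and~$y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sep}]
Apply Lemma~\ref{hull} to each $\D$-component $X$ of~$Y$. The sets $\D_X$ are disjoint and together contain at most $k$ cycles. We thus obtain arcs $J_X$ of total length less than $\ell(C)/2$. By Lemma~\ref{parity}, one $Y$-bridge contains more than half of the length of~$C$.

It remains to exclude that this bridge is a single edge~$e$. In that case $C-e$ would be a shortest path between the ends of~$e$. A cycle in $\D$ through $e$ would then have length at least~$\ell(C)$, contrary to our assumption.
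\end{proof}

\section{Proof of Theorem~\ref{grid}}

After rescaling we may assume that $r=1$. Throughout this section, $C=\bigoplus\D$ is a geodesic cycle of length at least~$2$, and all cycles in $\D$ have length at most~$1$. In particular, all edges of $C$ have length at most~$1$.

Let $N$ be the largest integer with $4N+2\le\ell(C)$. Walk around $C$ from a vertex~$u_0$, and for $1\le i\le N$ let $u_i$ be the first vertex at which the length travelled is at least~$2i$. We call $u_0,\dots,u_N$ the \emph{anchors}. Write $C[a,b]$ for the arc travelled from $u_a$ to~$u_b$, and $G[a,b;\rho]$ for the subgraph induced by the vertices at distance at most $\rho$ from this arc. Since $C[0,N]$ has length at most $\ell(C)/2$, it is a shortest path in~$G$. Therefore
\begin{equation}\label{far}
d\bigl(C[a,b],C[a',b']\bigr)\ \ge\ a'-b\qquad\text{whenever } b<a'.
\end{equation}
All our claims that two graphs of the form $G[a,b;\rho]$ are disjoint follow from~\eqref{far}.

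A \emph{tailed $g$-grid} consists of a body and $g$ tails. The \emph{body} is a model of the $(g\times g)$-grid: a family of disjoint connected branch sets~$V_{xy}$, indexed by row $x$ and column~$y$, with an edge between any two whose positions are adjacent in the grid. The \emph{tails} are disjoint paths. The $x$th tail starts at a vertex of~$V_{xg}$, called a \emph{root}, and has no other vertex in the body.

Fix the constants
\[
\beta:=1200,\qquad K:=12\beta,\qquad n_j:=10^5K^5\beta^{3j}\quad(j\ge0).
\]
We prove Theorem~\ref{grid} in the following form, which is suited to induction.

\begin{theorem}\label{precise}
Let $j,a\ge0$ be integers with $a+5n_j\le N$. Then $G[a,a+5n_j;n_j]$ contains a tailed $12\beta^j$-grid whose body lies in $G[a,a+n_j;n_j]$ and whose tails end at anchors on $C[a+4n_j,a+5n_j]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{grid}, assuming Theorem~\ref{precise}]
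Take the least $j\ge0$ with $12\beta^j\ge g$. Then $\beta^j\le100g$, so $20n_j+2\le cg^3$ for a suitable absolute constant~$c$. If $\ell(C)\ge cg^3$, then $N\ge5n_j$, and Theorem~\ref{precise} applies with $a=0$.
\end{proof}

We need four lemmas. The first links anchors to each other while avoiding prescribed parts of the graph.

\begin{lemma}\label{link}
Let $A$ and $B$ be sets of $m$ anchors each. Let $F_1,\dots,F_p\sub V(G)$ have pairwise distance greater than~$m/2$. Suppose that for each $i$ there is an arc~$J_i$, disjoint from $A\cup B$, that contains all vertices of $C$ at distance at most $m/2$ from~$F_i$. Then $G-\bigcup_iF_i$ contains $m$ disjoint $A$--$B$ paths.

In particular, if $A$ and $B$ lie on $C[a,b]$ and $m\le\rho$, then $G[a,b;\rho]$ contains $m$ disjoint $A$--$B$ paths.
\end{lemma}

\begin{proof}
Let $Z$ be a set of fewer than $m$ vertices and put $Y:=Z\cup\bigcup_iF_i$. By Menger's theorem, it suffices to find an $A$--$B$ path in $G-Y$.

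Vertices on a common cycle of $\D$ have distance at most~$1/2$. So a path in the auxiliary graph on $Y$ that starts in $F_i$ and has all its inner vertices in $Z$ ends within distance $m/2$ of~$F_i$. Consequently, a $\D$-component $X$ of $Y$ that meets $F_i$ meets no other $F_{i'}$ and lies within distance $m/2$ of~$F_i$. For such $X$ put $J_X:=J_i$.

Every other $\D$-component $X$ is a subset of~$Z$. As $|X|<m<\ell(C)$, Lemma~\ref{hull} provides an arc $J_X$ of length at most $(|X|-1)/2$ containing $X\cap V(C)$. By~\eqref{far}, this arc contains at most $|X|$ anchors. Together these arcs contain fewer than $m$ anchors. Hence some vertex of $A$ and some vertex of $B$ lie on no arc $J_X$ of either kind. By Lemma~\ref{parity}, they lie in the same component of $G-Y$.

For the last assertion, let $F_1$ be the set of vertices outside $G[a,b;\rho]$ and let $J_1:=C-V(C[a,b])$.
\end{proof}

Two vertex sets $A,B$ are \emph{linked} in a graph $S$ if for all $A'\sub A$ and $B'\sub B$ of equal size there are $|A'|$ disjoint $A'$--$B'$ paths in~$S$. The next lemma lets us pass to linked sets at the cost of a constant factor. Its proof is the usual uncrossing argument behind the matroid of a tangle~\cite{GMX}.

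Let $T$ be linked to itself in~$S$. A \emph{separation} of $S$ is a pair $(U,V)$ with $U\cup V=V(S)$ and no edge between $U\setminus V$ and $V\setminus U$; its \emph{order} is $|U\cap V|$. Call it \emph{light} if $|T\cap U|\le|U\cap V|$. Since $T$ is linked to itself, at least one of $(U,V)$ and $(V,U)$ is light. Call $Z\sub V(S)$ \emph{free} if $|Z\cap U|\le|U\cap V|$ for every light separation $(U,V)$. Subsets of free sets are free.

\begin{lemma}\label{free}
Any two free sets are linked in~$S$. If $3z\le|T|$ and $S$ contains $2z$ disjoint paths from a set $Y$ to~$T$, then $Y$ has a free subset of size~$z$.
\end{lemma}

\begin{proof}
If $A'\sub U$ and $B'\sub V$ are free sets of equal size, then the separation $(U,V)$ has order at least~$|A'|$, because it or its reverse is light. Menger's theorem gives the first assertion.

For the second, let $Z\sub Y$ be free with $|Z|<z$. We show that $Z$ can be enlarged. Call a light separation $(U,V)$ \emph{tight} if $|Z\cap U|=|U\cap V|$. In that case $|T\cap U|\le|Z|$. For example, $(Z,V(S))$ is tight.

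Let $(U,V)$ and $(U',V')$ be tight. The orders of $(U\cap U',V\cup V')$ and $(U\cup U',V\cap V')$ add up to $|Z\cap U|+|Z\cap U'|$. The first of these separations has order at most $2|Z|<|T|-|Z|$, so its reverse is not light. It is therefore light, and has order at least $|Z\cap U\cap U'|$. Thus the second has order at most $|Z\cap(U\cup U')|\le|Z|<|T|-2|Z|$. Again its reverse is not light. So it is light, and hence tight.

It follows that there is a tight separation $(U,V)$ such that $U'\sub U$ for every tight $(U',V')$. Each of the given paths that starts in $U$ ends in $T\cap U$ or meets $U\cap V$. There are at most $2|Z|<2z$ such paths, so we can choose $y\in Y\setminus U$. Then $y\notin Z$. Moreover, $Z\cup\{y\}$ is free, since a separation $(U',V')$ showing otherwise would be tight with $y\in U'$.
\end{proof}

We can now construct a path-of-sets system along any prescribed stretch of~$C$.

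\begin{lemma}\label{chain}
Let $w,q$ be positive integers and $W:=8w$. Let $0\le p_0<\dots<p_{2q}\le N-W$ be integers with $p_{i+1}\ge p_i+4W$, and put $T_i:=\{u_{p_i+1},\dots,u_{p_i+W}\}$. Then $G$ has disjoint connected subgraphs $S_0,\dots,S_q$ and, for $1\le h\le q$, a matching of $w$ edges between $w$-sets $B_{h-1}\sub V(S_{h-1})$ and $A_h\sub V(S_h)$, such that:
\begin{enumerate}[(i)]
\item $S_h\sub G[p_{2h-1},p_{2h+1}+W;W]$, where $p_{-1}:=p_0$ and $p_{2q+1}:=p_{2q}$;
\item for $0<h<q$, the sets $A_h$ and $B_h$ are disjoint and linked in~$S_h$;
\item $S_0$ contains $w$ disjoint paths from $T_0$ to~$B_0$, and $S_q$ contains $w$ disjoint paths from $A_q$ to~$T_{2q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E_i:=G[p_i,p_i+W;W]$ and $H_i:=G[p_i,p_{i+1}+W;W]$. The graphs $E_i$ are pairwise disjoint, $E_i$ meets $H_{i'}$ only if $i'\in\{i-1,i\}$, and $H_i$ meets $H_{i'}$ only if $|i-i'|\le1$. By Lemma~\ref{link}, the set $T_i$ is linked to itself in~$E_i$, and $H_i$ contains a set $\cL_i$ of $W$ disjoint $T_i$--$T_{i+1}$ paths.

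Fix $1\le h\le q$. We splice $\cL_{2h-2}$ and $\cL_{2h-1}$ by a stable matching, a known device closely related to Pym's linkage theorem (compare~\cite{DT}). Form a bipartite multigraph with these two vertex classes, in which $P\in\cL_{2h-2}$ and $P'\in\cL_{2h-1}$ are joined by one edge for each vertex they share. Let $P$ prefer vertices that come earlier on~$P$, and let $P'$ prefer those that come later on~$P'$. There is a matching such that every edge outside it has an end that is matched by an edge it prefers. This is the theorem of Gale and Shapley~\cite{GS}, whose proof is unaffected by parallel edges. The matching is maximal, and the vertices of $T_{2h-1}$ give a perfect matching, so it has at least $W/2$ edges.

For each matching edge, given by a vertex $v\in P\cap P'$, follow $P$ up to $v$ and then follow $P'$ to its end. Any further intersection between one of these initial segments and one of these final segments would be preferred by both paths involved. So we obtain at least $W/2$ disjoint paths from $T_{2h-2}$ to~$T_{2h}$. As $v\in H_{2h-1}$, it is not the first vertex of~$P$. Cut the new path at the edge preceding~$v$. This leaves a left piece in $H_{2h-2}$ and a right piece in~$H_{2h-1}$.

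Do this for every~$h$. Let $S_h$ be the union of~$E_{2h}$, the right pieces ending in~$T_{2h}$, and the left pieces starting in~$T_{2h}$; keep only the component containing~$T_{2h}$. These graphs are disjoint and satisfy~(i).

Consider the at least $W/2$ cut edges between $S_{h-1}$ and~$S_h$. By Lemma~\ref{free}, there are $W/4$ of them whose left ends form a free set in $S_{h-1}$ with respect to~$T_{2h-2}$. Among these there are $W/8=w$ whose right ends form a free set in $S_h$ with respect to~$T_{2h}$. These $w$ edges define $B_{h-1}$ and~$A_h$. The pieces give~(iii). For $0<h<q$, the sets $A_h$ and $B_h$ are free and hence linked. They are disjoint because they lie in $H_{2h-2}$ and $H_{2h}$, respectively.
\end{proof}

A \emph{hub} for a set of disjoint paths is a connected subgraph that avoids all of them and has a neighbour on each. Our last lemma is essentially due to Chekuri and Chuzhoy~\cite[Section~3]{CC}; see also Leaf and Seymour~\cite{LS}. We include a proof along their lines because we need the grid to have tails.

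\begin{lemma}\label{hub}
Let $g,t$ be positive integers, and let $A,B$ be disjoint linked sets of size $w=24tg$ in a connected graph~$S$. Then $S$ contains a tailed $g$-grid whose tails end in~$B$, or $t$ disjoint $A$--$B$ paths with a hub.
\end{lemma}

\begin{proof}
For a set $\cP$ of $w$ disjoint $A$--$B$ paths, define a graph $\Lambda(\cP)$ on $\cP$ by joining two paths if $S$ has a path between them with no inner vertex in $\bigcup\cP$. This graph is connected. Choose $\cP$ so that $\Lambda(\cP)$ has as few vertices of degree two as possible, and take a spanning tree of $\Lambda(\cP)$ with as many leaves as possible. The non-leaves, together with the interiors of paths representing the tree edges, form a hub for the leaves. We may thus assume that there are fewer than $t$ leaves.

The tree then has fewer than $2t$ vertices of degree other than two, and its remaining vertices form fewer than $2t$ paths. Since $w\ge2t(4g+8)$, it contains a path $R_{-1}R_0\dots R_{4g+6}$ of vertices of tree-degree two. For $1\le i\le4g+4$, the vertex $R_i$ has degree two in $\Lambda(\cP)$ as well. Indeed, the fundamental cycle of a further edge at $R_i$ would contain $R_iR_{i+1}R_{i+2}$ or $R_iR_{i-1}R_{i-2}$. Exchanging that edge for $R_{i+1}R_{i+2}$ or $R_{i-1}R_{i-2}$, respectively, would increase the number of leaves.

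Link the first vertices of $R_{g+3},\dots,R_{3g+2}$ to the last vertices of $2g$ members of $\cP\setminus\{R_1,\dots,R_{4g+4}\}$. Each of these $2g$ paths visits members of $\cP$ along a walk in $\Lambda(\cP)$. It must therefore cross one of the sequences $R_{g+2},\dots,R_1$ and $R_{3g+3},\dots,R_{4g+4}$. At least $g$ of the paths cross the same sequence, which we rename $P_0,\dots,P_{g+1}$.

Delete from $S$ all members of $\cP$ other than $P_1,\dots,P_g$, and let $\Omega$ be the component containing $P_1,\dots,P_g$. All neighbours of $\Omega$ lie on $P_0\cup P_{g+1}$. We have shown that there are a set $\cP'$ of $g$ disjoint $A$--$B$ paths in~$\Omega$, and a set $\Q$ of $g$ disjoint $P_0$--$P_{g+1}$ paths with interiors in~$\Omega$. Choose such sets so that their union has as few edges as possible.

Replace $P_1,\dots,P_g$ by $\cP'$ in~$\cP$. This does not affect the edges of $\Lambda(\cP)$ with an end outside $\{P_0,\dots,P_{g+1}\}$, and creates no new ones. By the choice of~$\cP$, the paths $P_0$, $P_{g+1}$ and those in $\cP'$ all still have degree two. Each of $P_0,P_{g+1}$ has one neighbour outside this collection, and the members of $\cP'$ have none. By connectedness, the collection induces a path from $P_0$ to~$P_{g+1}$. Call the members of $\cP'$, in this order, $P_1,\dots,P_g$ again.

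Every $Q\in\Q$ alternates between possibly trivial segments of the paths $P_i$ and \emph{rungs}, which have their ends but no edges or inner vertices on these paths. A rung joins a path $P_i$ to itself or to a consecutive one. We make three observations.

First, no rung has both ends on the same~$P_i$. Otherwise $1\le i\le g$, and we could reroute $P_i$ along the rung. As $\bigcup\Q$ contains no cycle, the bypassed segment has an edge outside $\bigcup\Q$. The union would lose this edge.

Second, for $1\le i<g$, no two disjoint rungs between $P_i$ and $P_{i+1}$ \emph{cross}, that is, have their ends in opposite orders on these paths. Otherwise we could exchange the final segments of $P_i$ and $P_{i+1}$ along the two rungs. The two bypassed segments form a cycle with the rungs, so again the union would lose an edge.

Third, no $Q\in\Q$ has a \emph{peak}: a rung from some $u\in P_i$ to~$P_{i+1}$, followed by a segment $I$ of $P_{i+1}$ and a rung back to some $u'\in P_i$. Otherwise choose a peak with $i$ minimum, and note that $1\le i<g$. Suppose another path of $\Q$ meets $uP_iu'$. It does so in a segment strictly between $u$ and~$u'$. By the choice of~$i$, one of the two rungs adjoining this segment leads to~$P_{i+1}$. That rung ends outside~$I$, so it crosses a rung of the peak, which is impossible. Hence no other path of $\Q$ meets $uP_iu'$. We can now reroute $Q$ along $uP_iu'$, shortening the resulting walk to a path, and the union loses both rungs of the peak. This is a contradiction.

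Thus every $Q\in\Q$ visits $P_1,\dots,P_g$ in this order and meets each in a single segment. The members of $\Q$ appear in the same order on each of $P_1,\dots,P_g$. This gives a model of the $(g\times g)$-grid, and the final segments of $P_1,\dots,P_g$ are its tails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
We use induction on~$j$. To simplify notation we take $a=0$; in general, all anchor indices below are shifted by~$a$. Put
\[
g:=12\beta^j,\qquad n:=n_j/\beta^3=10^5K^2g^3,\qquad f:=8K^2n,
\]
\[
t:=4Kg,\qquad w:=24tg,\qquad W:=8w,\qquad q:=2t+1.
\]
Our constants ensure that
\[
8Wq\le24Wt=73728K^2g^3\le n\qquad\text{and}\qquad f+6n=(1152\beta^2+6)n\le n_j .
\]

\smallskip\noindent\emph{Step 1: finding hubs.}
Apply Lemma~\ref{chain} with $p_0:=f$, with $p_i:=f+5n+4W(i-1)$ for $0<i<2q$, and with $p_{2q}:=4n_j$. Then
\begin{equation}\label{where}
S_0,\dots,S_{q-1}\sub G[f,f+6n;n]\qquad\text{and}\qquad S_1,\dots,S_q\sub G[f+5n,5n_j;n].
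\end{equation}
Apply Lemma~\ref{hub} to each of $S_2,S_4,\dots,S_{2t}$. If one of them yields a tailed $g$-grid, we extend its tails to $T_{2q}$ using the matchings and properties (ii) and~(iii), and we are done. So assume that each $S_{2h}$ with $1\le h\le t$ contains $t$ disjoint $A_{2h}$--$B_{2h}$ paths with a hub~$Z_h$. Joining these paths through $S_1,S_3,\dots,S_q$ by (ii) and~(iii), we obtain the following.
\begin{itemize}
\item[$(*)$] Any $t$ vertices of $B_0$ are the first vertices of $t$ disjoint paths that continue through $S_1,\dots,S_q$ in this order, end in~$T_{2q}$, and have each of $Z_1,\dots,Z_t$ as a hub.
\end{itemize}

If $j=0$, take twelve such paths as rows, and use $132\le t$ hubs to supply the vertical edges of the $(12\times12)$-grid, column by column. The final segments of the rows serve as tails. This proves the base case.

From now on let $j\ge1$. Then $n=n_{j-1}$, and $s:=\beta^{j-1}$ satisfies $g=Ks$ and $t=4sK^2$.

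\smallskip\noindent\emph{Step 2: connecting smaller grids to the hubs.}
For $0\le i<K^2$, the induction hypothesis with $a=8ni$ gives a tailed $12s$-grid $\Gamma_i$ in $G[8ni,8ni+5n;n]$. These are pairwise disjoint. The body of $\Gamma_i$ lies in the vertex set $F_i$ of $G[8ni,8ni+n;n]$. Let $A$ be the set of the $12sK^2=3t$ anchors at which the tails end. Choose $3t\le w$ of the paths in $S_0$ given by~(iii), and let $B\sub T_0$ be the set of their first vertices.

Let $F_\infty$ be the set of vertices outside $G[0,f+n;2n]$. We check that Lemma~\ref{link} applies to the sets $F_i$ and $F_\infty$ with $m=3t\le n$. These sets have pairwise distance at least~$n$. For $i<K^2$, let $J_i$ be the arc formed by the vertices of $C$ within distance $2n$ of $C[8ni,8ni+n]$. It avoids $A\cup B$, which has distance at least $3n$ from $C[8ni,8ni+n]$. For $F_\infty$ take the arc $C-V(C[0,f+n])$. We obtain $3t$ disjoint $A$--$B$ paths in $G[0,f+n;2n]$ that avoid all the bodies.

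Concatenate the tails, these $A$--$B$ paths, and the chosen paths in~$S_0$. This gives $3t$ walks to~$B_0$, one from each root, and every vertex lies on at most three of them. Let $H$ be their union. By \eqref{far} and~\eqref{where}, the graph $H$ and the bodies are disjoint from $S_1,\dots,S_q$. Moreover, $H$ meets the bodies only in the roots, which have degree one in~$H$.

For each~$i$, add $4s$ new vertices to $H$ and join them to all roots of~$\Gamma_i$. A set separating the new vertices from $B_0$ must, for each~$i$, contain all these $4s$ vertices or meet all $12s$ walks from~$\Gamma_i$. It therefore has at least $4sK^2=t$ vertices. By Menger's theorem, $H$ contains $t$ disjoint paths from roots to~$B_0$, exactly $4s$ from each~$\Gamma_i$. Extend them by~$(*)$, and call the resulting paths \emph{leads}. The leads are disjoint, and each meets the bodies only in its first vertex.

\smallskip\noindent\emph{Step 3: assembling the grid.}
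Consider the body of one~$\Gamma_i$. By merging consecutive rows we obtain a model of a grid with $4s$ rows and $12s$ columns, in which a lead starts in the last branch set of every row. Its \emph{tile} is the $(s\times s)$-subgrid with rows $2s+1,\dots,3s$ and columns $s+1,\dots,2s$. For $1\le x\le s$, take the following four routes out of the tile, each of which then follows its final row to column~$12s$:
\begin{itemize}
\item from $(2s+x,2s)$, stay in row $2s+x$;
\item from $(2s+1,2s+1-x)$, follow the column to row $2s+1-x$;
\item from $(3s,2s+1-x)$, follow the column to row $3s+x$;
\item from $(2s+x,s+1)$, follow the row to column $s+1-x$, and then that column to row $s+1-x$.
\end{itemize}
Outside the tile these $4s$ routes are disjoint. Add each route to the branch set at which it starts. Now each of the four sides of the tile has its own $s$ leads, one starting in each of its branch sets.

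Arrange the $K^2$ tiles in a $K\times K$ array. To complete a model of the $(g\times g)$-grid, we must supply $2K(K-1)s\le t$ edges between neighbouring tiles. Each missing edge corresponds to a pair of leads, and these pairs are disjoint. Assign to each pair its own hub~$Z_h$. Add the initial segments of the two leads, up to~$B_{2h}$, to the branch sets in which they start, and add $Z_h$ to one of these two sets. The branch sets remain disjoint and connected, and the missing edge is now present.

The resulting body lies in $G[0,f+6n;2n]\sub G[0,n_j;n_j]$. The $g$ leads on the right side of the array have not been used. They lie in $G[0,5n_j;n_j]$ and end in~$T_{2q}$, so they are the required tails.
\end{proof}

\section{Remarks}

We first show that Theorem~\ref{tw} is best possible, already for sums of triangles.

\begin{proposition}\label{sharp}
For every integer $k\ge3$ and every $0<\varepsilon\le1$, some graph of tree-width at most~$k$, with edge lengths in $\{\varepsilon,1\}$, has a geodesic cycle of length $2k$ that is an $\mathbb F_2$-sum of triangles of length $2+\varepsilon$.
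\end{proposition}

\begin{proof}
Start with a tree $S$ that has exactly three leaves and $k$ edges, all of length~$1$. For each pair of leaves, let $v_0\dots v_m$ be the path between them, so that $2\le m\le k-1$. To \emph{move} an inner vertex $v_i$ of this path, add a new vertex~$v_i'$, join it to $v_{i-1}$ and $v_{i+1}$ by edges of length~$1$ and to $v_i$ by an edge of length~$\varepsilon$, and replace $v_i$ by $v_i'$ in the path. A \emph{round} consists of moving the inner vertices once each, in order. Perform more than $k/\varepsilon$ rounds on each of the three paths separately. The three final paths form a cycle $C$ of length~$2k$.

Each move changes the path by the sum of two triangles of length $2+\varepsilon$. The three initial paths sum to zero, so $C$ is the sum of all these triangles. For a tree-decomposition, take the bag $V(S)$ and attach three paths of bags to it, with one bag $\{v_0,\dots,v_m,v_i'\}$ for each move. All bags have at most $k+1$ vertices.

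To see that $C$ is geodesic, let $P$ be a shortest path between two of its vertices. We may assume that no inner vertex of $P$ is a leaf of~$S$. We claim that the ends of $P$ lie on a common final path. This is clear if both are leaves. Otherwise one end was created in a last round. The path $P$ has at most $k/\varepsilon$ edges, and an edge not incident with a leaf changes the round of creation by at most one. So $P$ reaches no inner vertex of~$S$, and the claim follows. Now map every vertex to the vertex of $S$ from which it descends. This map does not increase lengths, and it sends each final path isometrically onto a path in the tree~$S$. Hence $P$ is no shorter than the segment of the final path between its ends.
\end{proof}

As $\varepsilon\to0$, the ratio $2k/(2+\varepsilon)$ tends to~$k$. Thus, for every $k\ge3$, the supremum of $\ell(C)/r$ over graphs of tree-width at most $k$ is exactly~$k$. For small~$\varepsilon$, the same example shows that the $k$ cycles in Theorem~\ref{tw} cannot be replaced by $k-1$.

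Both theorems also apply to cycles of bounded distortion, as considered in~\cite{W}. Suppose that in an unweighted graph $C$ is a sum of cycles of length at most~$p$, and that distances along $C$ exceed those in $G$ by a factor of at most $\gamma\ge1$. Giving length $\gamma$ to all edges outside $C$ makes $C$ geodesic. So $G$ has tree-width at least $|C|/(\gamma p)$, and it has a $(g\times g)$-grid minor whenever $|C|\ge c\gamma pg^3$.

Finally, we do not know the best exponent in Theorem~\ref{grid}. The grid itself shows that it is at least one. In our proof the exponent three comes from Step~1, which uses $O(g)$ hubs, each found in a part of the system of width $O(g^2)$. It remains open whether a linear bound holds.

\end{document}
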